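\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\sn}{\mathbb{S}^{n-1}}
\newcommand{\cs}{c^*}
\newcommand{\ws}{w^*}
\newcommand{\ls}{\lambda^*}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{A short proof of the Bramson correction\\ for periodic Fisher-KPP equations in $\rn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shabani's theorem on periodic Fisher-KPP equations in $\rn$ with compactly supported initial data: in the direction $e$ the front is located at $\ws(e)t-\frac{n/2+1}{\ls(e')\,e\cdot e'}\log t+O(1)$, where $e'$ is the minimizer in the Freidlin-G\"artner formula. We differentiate the exponential solutions of the linearized equation twice with respect to the exponent, and then apply the maximum principle with four explicit barriers. No periodic heat kernel bounds, Nash inequalities or superposition of directions are needed. The $O(1)$ term is uniform in $e$.
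\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of the solution of
\begin{equation}\label{kpp}
\left\{\begin{array}{ll}
u_t=\Delta u+\mu(x)f(u), & t>0,\ x\in\rn,\\
u(0,x)=u_0(x), & x\in\rn,
\end{array}\right.
\end{equation}
in any dimension $n\ge1$, under the hypotheses of \cite{shabani}. The coefficient $\mu$ is smooth and $\mathbb{Z}^n$-periodic, with $0<\underline\mu\le\mu\le\bar\mu$. The function $f$ is continuous and satisfies
\begin{equation*}
f(0)=f(1)=0,\qquad f'(0)=1,\qquad f'(1)<0,\qquad 0<f(s)\le s\ \text{ on }(0,1),
\end{equation*}
as well as $f(s)\ge s-Ms^{1+\alpha}$ for small $s\ge0$, with some $M,\alpha>0$. We use these conditions only through the following consequence: there are $c_0,C_0>0$ such that
\begin{equation}\label{fbounds}
\mu(x)f(s)\ge c_0s(1-s),\qquad 0\le\mu(x)\big(s-f(s)\big)\le C_0s^{1+\alpha}\qquad\text{for }s\in[0,1].
\end{equation}
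The datum $u_0\in L^\infty(\rn)$ has compact support, with $0\le u_0\le1$ and $u_0\not\equiv0$. As in \cite{shabani}, $u$ takes values in $[0,1]$ and is classical for $t>0$. Since $0\le\mu f(u)\le\bar\mu u$, we have
\begin{equation}\label{rough}
e^{t\Delta}u_0\le u(t,\cdot)\le e^{\bar\mu t}e^{t\Delta}u_0,
\end{equation}
so at each positive time $u$ is positive and has Gaussian decay in $x$.

The equation goes back to Fisher \cite{fisher} and to Kolmogorov, Petrovsky and Piskunov \cite{kpp}. The state $1$ invades the state $0$, and the problem is to locate the transition between them. We review the known results and fix the notation before stating the theorems.

\subsubsection*{Homogeneous media}

Let $\mu\equiv1$. For $n=1$, Bramson \cite{bram1,bram2} showed by probabilistic methods that the transition occurs at $2t-\frac32\log t+O(1)$. Hamel, Nolen, Roquejoffre and Ryzhik \cite{hnrr1} gave a PDE proof, based on the linearized equation with a moving Dirichlet boundary, and \cite{nrr} contains a PDE proof of convergence to a single wave. In $\rn$, the speed $2$ was established by Aronson and Weinberger \cite{aw}, and the position $2t-\frac{n+2}{2}\log t+O(1)$ by G\"artner \cite{gartner}. PDE proofs and refinements are due to Ducrot \cite{ducrot} and to Roquejoffre, Rossi and Roussier-Michon \cite{rrr}.

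\subsubsection*{Periodic media}

For $p\in\rn$, let $\gamma(p)$ and $\psi_p>0$ be the principal eigenvalue and eigenfunction of the periodic problem
\begin{equation}\label{eigen}
\Delta\psi_p-2p\cdot\nabla\psi_p+\big(|p|^2+\mu(x)\big)\psi_p=\gamma(p)\psi_p,\qquad\int_{\mathbb{T}^n}\psi_p=1.
\end{equation}
This eigenvalue is isolated and algebraically simple \cite{kr}. By perturbation theory \cite[Chapter VII]{kato} and elliptic regularity, $\gamma(p)$ and $\psi_p(x)$ are therefore smooth in $(p,x)$. Evaluating \eqref{eigen} at a minimum and at a maximum of $\psi_p$ gives
\begin{equation}\label{gammabounds}
|p|^2+\underline\mu\le\gamma(p)\le|p|^2+\bar\mu.
\end{equation}
The minimal speed of pulsating fronts in the direction $e\in\sn$ is (see \cite{bhn})
\begin{equation*}
\cs(e)=\min_{\lambda>0}\frac{\gamma(\lambda e)}{\lambda}.
\end{equation*}
We write $\ls(e)$ for the point where this minimum is attained. Its uniqueness is recalled in Section \ref{sec.min}.

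\subsubsection*{Spreading from compactly supported data}

Freidlin and G\"artner \cite{fg} showed that $u$ spreads along the ray $\R^+e$ with speed
\begin{equation}\label{wstar}
\ws(e)=\inf_{\bar e\in\sn,\ e\cdot\bar e>0}\frac{\cs(\bar e)}{e\cdot\bar e}.
\end{equation}
For $n=1$ the logarithmic correction was found in \cite{hnrr2}; see \cite{ltz} for a probabilistic treatment. For $n\ge2$ it was found by Shabani \cite{shabani}, and we know of no other proof of that result. There are related results for anisotropic branching random walks \cite{bz}. On the lattice $\mathbb{Z}^n$, Hu \cite{hu} and Hu and Wang \cite{hw} recently proved the analogous upper bound in every direction. They also proved a matching lower bound along a coordinate axis, when the linearized growth rate does not depend on that coordinate.

\subsection{Main results}

\begin{defn}
A direction $e'\in\sn$ is a minimizer for $e\in\sn$ if it attains the infimum in \eqref{wstar}.
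\end{defn}

The first statement is \cite[Theorem 1.2]{shabani}. It gives a meaning to the second, and its proof is a by-product of our computations.

\begin{theorem}\label{unique}
Every $e\in\sn$ has exactly one minimizer $e'$, and $e\mapsto e'$ is a bijection of $\sn$.
\end{theorem}

Our purpose is to give a simple proof of the next theorem. It is \cite[Theorem 1.3]{shabani}, with the addition that $t_0$ and $L$ do not depend on the direction.

\begin{theorem}\label{main}
Let $u$ solve \eqref{kpp}, and set
\begin{equation*}
X_e(t)=\ws(e)t-\frac{n/2+1}{\ls(e')\,e\cdot e'}\log t.
\end{equation*}
For every $\epsilon>0$ there are $t_0$ and $L$ such that, for all $e\in\sn$ and $t>t_0$,
\begin{align}
u(t,Re)&\ge1-\epsilon&&\text{if }\ 0\le R\le X_e(t)-L,\label{lower}\\
u(t,Re)&\le\epsilon&&\text{if }\ R\ge X_e(t)+L.\label{upper}
\end{align}
\end{theorem}

\subsubsection*{Remarks}

The argument of \cite{shabani}, like that of \cite{hnrr2}, rests on sharp estimates for linear Dirichlet problems in moving half-spaces. These require weighted Nash inequalities, special solutions of the forward and adjoint problems, the heat kernel bounds of Norris \cite{norris}, a change of time, and a multiple-scale expansion to third order. For the upper bound, solutions attached to about $t^{(n-1)/2}$ directions are then added together.

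None of these steps appears here. We solve no Dirichlet problem, use no integral estimate, and work with one direction at a time. Apart from the maximum principle and the properties of \eqref{eigen} stated above, we quote only the classical hair-trigger effect for the logistic equation with constant coefficients.

\subsection{Strategy of the proof}

We divide $u$ by the critical exponential solution in the direction $e'$ and call the quotient $q$. In Section \ref{sec.min} we show how a strict barrier for the heat equation produces a barrier for $q$, and we prove Theorem \ref{unique} along the way. Section \ref{sec.est} states two estimates, from which Theorem \ref{main} is deduced in Section \ref{sec.main}.

The first estimate, proved in Section \ref{sec.lin}, says that $q$ has size $t^{-(n+1)/2}$ at distance $\sqrt t$ ahead of the front. It comes from one explicit perturbation of the dipole solution of the heat equation, taken with both signs. The second, proved in Section \ref{sec.log}, says that $q$ decreases linearly from there to the front, where it therefore has size $t^{-n/2-1}$. For this we only consider times comparable to a fixed $T$. The logarithmic shift is then a constant, and the barriers are quadratic polynomials, with one exponential term to absorb the nonlinearity.

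Several ingredients come from earlier work. Lemma \ref{transfer} is the perturbed test function device of homogenization \cite{evans}. Corrected dipoles serve as approximate solutions in \cite{hnrr2,shabani}, and the identity \eqref{critical} and the first corrector are in \cite{shabani}. For homogeneous media, barriers in the diffusive zone with boundaries at distance $\pm t^\delta$ from the front were built in \cite{nrr,rrr}, in the spirit of Fife and McLeod \cite{fm}. An upper bound from a single exponential weight, which combines a $t^{-(n+1)/2}$ estimate with $u\le1$ on a flat boundary, is obtained on the lattice in \cite{hu} by means of mass and random walk estimates; see also \cite{hw}. What we add is the barrier of Lemma \ref{barrier}, which is valid in the whole space, and the use of polynomial barriers for both bounds near the front.

\section{The minimizer and the correctors}\label{sec.min}

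\subsection{Linearization}

For each $p\in\rn$, the function $E(t,x)=e^{-p\cdot x+\gamma(p)t}\psi_p(x)$ solves $E_t=\Delta E+\mu E$. Hence $S=\log E$ solves
\begin{equation}\label{HJ}
S_t=\Delta S+|\nabla S|^2+\mu.
\end{equation}
Define
\begin{equation}\label{Pdef}
\cP\phi=\phi_t-\Delta\phi-2\nabla S\cdot\nabla\phi,\qquad\text{so that}\qquad(\partial_t-\Delta-\mu)(E\phi)=E\,\cP\phi.
\end{equation}
The coefficient $\nabla S=\nabla\psi_p/\psi_p-p$ is smooth, periodic and independent of $t$.

For $a\in\rn$, write $\partial_a=a\cdot\nabla_p$ for the derivative with respect to the parameter $p$. Then
\begin{equation}\label{dS}
\partial_aS=-a\cdot\big(x-t\nabla\gamma(p)\big)+\partial_a\log\psi_p,\qquad
\partial_a\partial_bS=t\,a\cdot D^2\gamma(p)b+\partial_a\partial_b\log\psi_p.
\end{equation}
Differentiating \eqref{HJ} once and twice in $p$ gives
\begin{equation}\label{PdS}
\cP(\partial_aS)=0,\qquad\cP(\partial_a\partial_bS)=2\nabla\partial_aS\cdot\nabla\partial_bS.
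\end{equation}
These identities contain the following well-known fact (see e.g.\ \cite[Chapter 8]{pinsky}).

\begin{lemma}\label{convex}
The matrix $D^2\gamma(p)$ is positive definite for every $p$.
\end{lemma}

\begin{proof}
Suppose that $a\cdot D^2\gamma(p)a\le0$. By \eqref{dS} and \eqref{PdS}, the periodic function $\theta=\partial_a^2\log\psi_p$ satisfies $\cP\theta\ge2|\nabla\partial_aS|^2\ge0$. By the strong maximum principle $\theta$ is constant, and so $\nabla\partial_aS\equiv0$. Now \eqref{dS} shows that $a\cdot x$ is bounded on $\rn$, that is, $a=0$.
\end{proof}

\subsection{Proof of Theorem \ref{unique}}

For $\bar e\in\sn$, the function $\lambda\mapsto\gamma(\lambda\bar e)-\cs(\bar e)\lambda$ is nonnegative and strictly convex on $(0,\infty)$, so its zero $\ls(\bar e)$ is unique. Next, \eqref{wstar} can be written as
\begin{equation*}
\ws(e)=\inf_{p\cdot e>0}\frac{\gamma(p)}{p\cdot e},
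\end{equation*}
and $p$ attains this infimum if and only if $p=\ls(e')e'$ for a minimizer $e'$. By \eqref{gammabounds}, the quotient is at most $1+\bar\mu$ at $p=e$, and wherever it is at most $1+\bar\mu$ we have
\begin{equation}\label{compact}
\frac{\underline\mu}{1+\bar\mu}\le p\cdot e\le|p|\le1+\bar\mu.
\end{equation}
Thus the infimum is attained, and $0<\ws(e)\le1+\bar\mu$. A minimum point $p$ satisfies \eqref{compact} and
\begin{equation}\label{critical}
\gamma(p)=\ws(e)\,p\cdot e,\qquad\nabla\gamma(p)=\ws(e)e.
\end{equation}
Since $\nabla\gamma$ is injective by Lemma \ref{convex}, $p$ and $e'$ are unique. Moreover $e'$ determines $e$, which is the direction of $\nabla\gamma(\ls(e')e')$.

Finally, let $\bar e\in\sn$ and $p=\ls(\bar e)\bar e$. The minimality of $\ls(\bar e)$ gives $p\cdot\nabla\gamma(p)=\gamma(p)>0$. By convexity, $\gamma(\tilde p)\ge\tilde p\cdot\nabla\gamma(p)$ for all $\tilde p$, with equality at $\tilde p=p$. Hence $\bar e$ is the minimizer for $e=\nabla\gamma(p)/|\nabla\gamma(p)|$.\qed

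\subsection{Reduction to the heat equation}

From now on we fix $e$ and set
\begin{equation*}
p=\ls(e')e',\qquad k=\frac n2+1.
\end{equation*}
Choose a basis $a_1,\dots,a_n$ of $\rn$ that is orthonormal for the scalar product $\frac12a\cdot D^2\gamma(p)b$, with $p=\kappa a_1$ for some $\kappa>0$. Define
\begin{equation*}
y_i(t,x)=-\partial_{a_i}S,\qquad\theta_{ij}(x)=\tfrac12\partial_{a_i}\partial_{a_j}\log\psi_p,
\end{equation*}
and write $y=(y_1,\dots,y_n)=(y_1,y')$. Then \eqref{PdS} becomes
\begin{equation}\label{correctors}
\cP y_i=0,\qquad\cP\theta_{ij}=\nabla y_i\cdot\nabla y_j-\delta_{ij}.
\end{equation}
The functions $\nabla y_i$, $\theta_{ij}$ and $\nabla\theta_{ij}$ are periodic, hence bounded. By \eqref{dS} and \eqref{critical},
\begin{equation}\label{frame}
y_i=a_i\cdot\big(x-\ws(e)te\big)+O(1),\qquad E\asymp e^{-\kappa y_1},
\end{equation}
where $A\asymp B$ means $cB\le A\le CB$.

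Here and below, the positive constants $c,C$, the $O(\cdot)$ terms and the meaning of ``large'' depend only on $n,\mu,f,u_0$. They can be chosen independently of $e$. Indeed, by \eqref{compact}, $p$ stays in a compact subset of $\rn\setminus\{0\}$, on which $D^2\gamma$ is uniformly positive definite. So the matrix $(a_1,\dots,a_n)$ and its inverse are uniformly bounded, and $\kappa\asymp1$.

\begin{lemma}\label{transfer}
For a smooth function $F(t,y)$, with $y$-derivatives denoted by subscripts, let
\begin{equation*}
\wh F(t,x)=F\big(t,y(t,x)\big)+\sum_{i,j}\theta_{ij}(x)F_{ij}\big(t,y(t,x)\big).
\end{equation*}
Then, with $F$ and its derivatives evaluated at $(t,y(t,x))$,
\begin{equation*}
|\wh F-F|\le C|D_y^2F|,\qquad
\big|\cP\wh F-(F_t-\Delta_yF)\big|\le C\big(|D_y^3F|+|D_y^4F|+|D_y^2F_t|\big).
\end{equation*}
\end{lemma}

\begin{proof}
The first bound is clear. We sum over repeated indices. Since $\cP y_i=0$, the chain rule gives $\cP[F(t,y)]=F_t-F_{ij}\nabla y_i\cdot\nabla y_j$. Applying this also to $F_{ij}$, and using the product rule and \eqref{correctors}, we find
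\begin{equation*}
\cP[\theta_{ij}F_{ij}]=F_{ij}\big(\nabla y_i\cdot\nabla y_j-\delta_{ij}\big)
+\theta_{ij}\big(\partial_tF_{ij}-F_{ijlm}\nabla y_l\cdot\nabla y_m\big)-2F_{ijl}\nabla\theta_{ij}\cdot\nabla y_l.
\end{equation*}
The second bound follows by adding the two identities.
\end{proof}

We never invert the map $x\mapsto y$. A condition on $y$ always describes the set of points $(t,x)$ at which $y(t,x)$ satisfies it. On such sets we use the maximum principle in the following form. Let $\Omega$ be relatively open in $(t',t'']\times\rn$, and call $\overline\Omega\setminus\Omega$ its parabolic boundary. If $\phi$ is continuous and bounded on $\overline\Omega$, $\cP\phi\le0$ in $\Omega$, and $\phi\le0$ on the parabolic boundary, then $\phi\le0$ in $\Omega$. This holds for unbounded $\Omega$ as well: the drift is bounded, so one can subtract a small multiple of the strict supersolution $\sqrt{1+|x|^2}+Ct$.

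\section{Asymptotics ahead of the front: the main estimates}\label{sec.est}

Let $q=u/E$. By \eqref{Pdef} and \eqref{fbounds},
\begin{equation}\label{qeq}
-C_0u^\alpha q\le\cP q\le0.
\end{equation}
By \eqref{rough}, $u\le CE$ at $t=1$. This inequality persists, because $u$ is a subsolution of the linear equation solved by $E$. Together with $u\le1$ and \eqref{frame}, it gives
\begin{equation}\label{apriori}
0<q\le C\min\{1,e^{\kappa y_1}\}\qquad\text{for }t\ge1.
\end{equation}
We now state the two estimates on which the main theorem rests. Their proofs are in Sections \ref{sec.lin} and \ref{sec.log}.

\subsection{The linearly moving frame}

By \eqref{apriori}, $q$ is negligible when $y_1$ is large and negative, while the absorption in \eqref{qeq} is negligible when $y_1$ is large and positive. This suggests comparing $q$ with the dipole
\begin{equation*}
\Gamma(t,y)=\frac{y_1}{t^k}\,e^{-|y|^2/4t},
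\end{equation*}
which solves the heat equation and vanishes on $\{y_1=0\}$. For $y_1\asymp|y|\asymp\sqrt t$ it has size $t^{1/2-k}$.

\begin{prop}\label{diffusive}
For all large $t$,
\begin{align}
q(t,x)&\le Ct^{1/2-k}&&\text{for all }x\in\rn,\label{diffup}\\
q(t,x)&\ge c\,\Gamma(t,y)-Ct^{1/6-k}&&\text{if }\ y_1\ge t^{1/8}.\label{difflow}
\end{align}
\end{prop}

\subsection{The logarithmically delayed frame}

After a logarithmic shift, $u$ has the tail of a critical front.

\begin{prop}\label{edge}
For all large $T$, with $y=y(T,x)$ and $z=y_1+\frac k\kappa\log T$,
\begin{align}
u(T,x)&\le C(1+z)e^{-\kappa z}&&\text{if }\ z\ge0,\label{edgeup}\\
u(T,x)&\ge(cz-C)e^{-\kappa z}&&\text{if }\ z\ge0\ \text{ and }\ |y|\le T^{1/4}.\label{edgelow}
\end{align}
\end{prop}

To read this along the ray, note that $X_e(T)=\ws(e)T-\frac{k}{p\cdot e}\log T$. If $|x-(X_e(T)+r)e|\le1$ with $r\ge0$, then \eqref{frame} and $p=\kappa a_1$ give
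\begin{equation}\label{ray}
\kappa z=(p\cdot e)\,r+O(1),\qquad|y|\le C(r+\log T).
\end{equation}
Recall also that $p\cdot e\asymp1$ by \eqref{compact}.

\section{Proof of the main theorem from the estimates}\label{sec.main}

\subsection{The lower bound}

By \eqref{edgelow} and \eqref{ray}, we can fix first $r_0>0$, and then $t_*>1$ and $\delta\in(0,1)$, such that
\begin{equation*}
u(s,\cdot)\ge\delta\quad\text{on }B_1\big((X_e(s)+r_0)e\big)\qquad\text{for all }s\ge t_*.
\end{equation*}
By \eqref{rough}, after decreasing $\delta$ we also have $u(t_*,\cdot)\ge\delta$ on $B_1(Re)$ for $0\le R\le X_e(t_*)+r_0$. Since $X_e$ is continuous, it follows that whenever $t'\ge t_*$ and $0\le R\le X_e(t')$,
\begin{equation}\label{seed}
u(s,\cdot)\ge\delta\quad\text{on }B_1(Re)\qquad\text{for some }s\in[t_*,t'].
\end{equation}

The hair-trigger effect \cite{aw} states that a solution of $U_t=\Delta U+c_0U(1-U)$ in $\rn$, with continuous initial datum $0\le U(0,\cdot)\le1$ not identically zero, tends to $1$ locally uniformly as $t\to\infty$. Take $U(0,x)=\delta(1-|x|)_+$, and choose $\tau>0$ such that $U(t,0)\ge1-\epsilon$ for all $t\ge\tau$.

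Let $t\ge t_*+\tau$ and $0\le R\le X_e(t-\tau)$, and take $s\le t-\tau$ as in \eqref{seed}. By \eqref{fbounds}, $u$ is a supersolution of the equation for $U$, so
\begin{equation*}
u(t,Re)\ge U(t-s,0)\ge1-\epsilon.
\end{equation*}
Since $X_e(t-\tau)\ge X_e(t)-(1+\bar\mu)\tau$, this proves \eqref{lower} for any $L\ge(1+\bar\mu)\tau$.

\subsection{The upper bound}

If $R\ge X_e(t)+L$, then \eqref{ray} with $T=t$ gives $z\ge cL-C$ at the point $Re$. For $L$ large enough in terms of $\epsilon$, \eqref{edgeup} yields $u(t,Re)\le\epsilon$. This is \eqref{upper}. None of the constants depends on $e$, so Theorem \ref{main} follows.\qed

\section{The linearly moving frame -- proofs}\label{sec.lin}

\subsection{An explicit barrier}

We perturb $\Gamma$ by a strict supersolution of the heat equation that is positive on $\{y_1=0\}$. Its size relative to $\Gamma$ will be $t^{-1/3}$, which dominates the relative error $t^{-1/2}$ coming from Lemma \ref{transfer}. With $\eta=y/\sqrt t$, let
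\begin{equation*}
W=\frac{t^{1/6}}{(t+|y|^2)^k}=\frac{t^{1/6-k}}{(1+|\eta|^2)^k},\qquad
V=t^{1/6-k}\big(\eta_1^4-72\eta_1^2\big)e^{-|\eta|^2/4}.
\end{equation*}

\begin{lemma}\label{barrier}
There is $K=K(n)>0$ such that $G=W+KV$ satisfies
\begin{equation*}
G_t-\Delta_yG\ge\frac{W}{12t}\qquad\text{for all }t>0,\ y\in\rn.
\end{equation*}
\end{lemma}

\begin{proof}
Direct differentiation gives
\begin{equation*}
W_t-\Delta_yW=W\left(\frac1{6t}+\frac{(2n-1)k}{t+|y|^2}-\frac{4k(k+1)|y|^2}{(t+|y|^2)^2}\right)
\ge\frac Wt\left(\frac16-\frac{4k(k+1)}{1+|\eta|^2}\right).
\end{equation*}
The function $V$ is the product of $t^{-n/2}e^{-|\eta|^2/4}$, which solves the heat equation, and $t^{-5/6}h(\eta_1)$, where $h(s)=s^4-72s^2$. Therefore
\begin{align*}
V_t-\Delta_yV&=t^{-5/6-k}e^{-|\eta|^2/4}\Big(-h''+\tfrac12\eta_1h'-\tfrac56h\Big)\\
&=t^{-5/6-k}e^{-|\eta|^2/4}\Big((\eta_1^2-12)^2+\tfrac16\eta_1^4\Big)>0.
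\end{align*}
If $1+|\eta|^2\ge48k(k+1)$, the claim thus holds for every $K\ge0$. On the remaining ball of values of $\eta$ we have $V_t-\Delta_yV\ge c(n)W/t$, and it suffices to take $K$ large.
\end{proof}

Set $F^\pm=\Gamma\pm G$, $Q^\pm=\wh{F^\pm}$ and $\ell=(t+|y|^2)^{1/8}$.

\begin{lemma}\label{Qlemma}
There is $t_1\ge1$ such that the following hold for $t\ge t_1$.
\begin{enumerate}
\item[(i)] $\cP Q^+\ge0\ge\cP Q^-$ and $|Q^\pm-\Gamma|\le Ct^{1/6-k}$ in all of $\rn$.
\item[(ii)] $Q^+\ge W/2$ if $y_1\ge-\ell$.
\item[(iii)] $Q^-\le0$ if $|y_1|\le\ell$, and also if $t=t_1$ and $|x|$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $\Gamma,W,V$ has the form $t^{-a}g(\eta)$, with $a\ge k-\frac12$ and $|D^jg|\le C_j(1+|\eta|)^{-2k-j}$ for all $j\ge0$. For $t\ge1$, such a function is $O(t^{1/3}W)$. Each $y$-derivative improves this bound by a factor $t^{-1/2}$, and a $t$-derivative by a factor $t^{-1}$. Lemmas \ref{transfer} and \ref{barrier} therefore give
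\begin{equation*}
\pm\cP Q^\pm\ge\frac{W}{12t}-Ct^{-7/6}W
\end{equation*}
and
\begin{equation}\label{Qform}
Q^\pm=\Gamma\cdot\Big(1\pm Kt^{-1/3}\big(\eta_1^3-72\eta_1\big)\Big)\pm\big(1+O(t^{-2/3})\big)W.
\end{equation}
These imply (i) for large $t$.

If $|y_1|\le\ell=t^{1/8}(1+|\eta|^2)^{1/8}$, the first term in \eqref{Qform} is at most
\begin{equation*}
Ct^{1/8-k}(1+|\eta|)^4e^{-|\eta|^2/4}\le Ct^{-1/24}W
\end{equation*}
in absolute value. Hence $\pm Q^\pm\ge W/2$ in this region, for large $t$. If $y_1\ge0$, the first term of $Q^+$ is nonnegative for large $t$, because $s^3-72s$ is bounded below on $[0,\infty)$. This proves (ii) and the first part of (iii). Finally, at the fixed time $t_1$ the first term in \eqref{Qform} has Gaussian decay, while $W$ decays algebraically. This gives the second part of (iii).
\end{proof}

\subsection{The upper bound in Proposition \ref{diffusive}}

If $t\ge t_1$ and $y_1\le-\ell$, then \eqref{apriori} gives
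\begin{equation}\label{behind}
q\le Ce^{-\kappa\ell}\le C\ell^{-8k}\le CW.
\end{equation}
At $t=t_1$ we have $q\le CW$ in all of $\rn$, by the Gaussian decay in \eqref{rough}. By Lemma \ref{Qlemma}(ii), it follows that $q\le CQ^+$ on the parabolic boundary of $\{t>t_1,\ y_1>-\ell\}$. Both functions are bounded and $\cP q\le0\le\cP Q^+$. The maximum principle gives $q\le CQ^+\le Ct^{1/2-k}$ in this set. Outside it, \eqref{diffup} follows from \eqref{behind}.\qed

\subsection{The lower bound in Proposition \ref{diffusive}}

Let $\Omega=\{t>t_1,\ y_1>t^{1/8}\}$. In $\Omega$ we have $u\le CE\le Ce^{-\kappa t^{1/8}}$, so $C_0u^\alpha\le C_1t^{-2}$ for some constant $C_1$. By \eqref{qeq}, the function $\tilde q=e^{-C_1/t}q$ satisfies $\cP\tilde q\ge0$ in $\Omega$.

By Lemma \ref{Qlemma}(iii), $Q^-\le0$ on the parabolic boundary of $\Omega$, except on a bounded subset of $\{t=t_1\}$. On that subset $\tilde q$ has a positive lower bound, by \eqref{rough}. Thus $\tilde q\ge cQ^-$ on the parabolic boundary for some $c>0$. The maximum principle gives $q\ge\tilde q\ge cQ^-$ for $t\ge t_1$ and $y_1\ge t^{1/8}$. With Lemma \ref{Qlemma}(i), this proves \eqref{difflow}.\qed

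\section{The logarithmically delayed frame -- proofs}\label{sec.log}

Fix a large $T$. For $T/4\le t\le T$, set
\begin{equation*}
v=T^kq,\qquad z=y_1(t,x)+\frac k\kappa\log T.
\end{equation*}
Since $z-y_1$ is a constant, Lemma \ref{transfer} applies to functions of $(t,z,y')$. All constants below are independent of $T$. By \eqref{frame} and \eqref{qeq},
\begin{equation}\label{veq}
u\asymp e^{-\kappa z}v,\qquad-C_0u^\alpha v\le\cP v\le0.
\end{equation}
From \eqref{diffup} and $u\le1$ we get
\begin{equation}\label{vup}
v\le C\sqrt T\ \text{ everywhere},\qquad v\le C\ \text{ if }z=0.
\end{equation}
Let $\sigma=\frac1{4n}$. If $z=\sigma\sqrt T$ and $|y'|\le\sqrt T$, then $y_1\asymp|y|\asymp\sqrt t$. Hence \eqref{difflow} gives a constant $c_1>0$ such that
\begin{equation}\label{vlow}
v\ge c_1\sqrt T\qquad\text{if }z=\sigma\sqrt T\ \text{ and }\ |y'|\le\sqrt T.
\end{equation}

\subsection{The upper bound in Proposition \ref{edge}}

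Let $s\in[T/2,T]$. In the slab $\{T/4<t\le s,\ 0<z<\sqrt T\}$ consider
\begin{equation*}
A=2+z+\frac{s-t-z^2}{2\sqrt T}.
\end{equation*}
By Lemma \ref{transfer}, $\cP\wh A=\frac1{2\sqrt T}>0$, and $|\wh A-A|\le1$ for large $T$. In the closure of the slab we therefore have
\begin{equation*}
\wh A\ge1+\frac z2+\frac{s-t}{2\sqrt T}.
\end{equation*}
This is at least $1$ where $z=0$, and at least $\sqrt T/8$ where $z=\sqrt T$ or $t=T/4$. By \eqref{vup} and the maximum principle, $v\le C\wh A$ in the slab. We evaluate this at $t=s$, and use \eqref{vup} directly for $z\ge\sqrt T$. Since $s$ was arbitrary,
\begin{equation}\label{vlinear}
v\le C(1+z)\qquad\text{for }T/2\le t\le T,\ z\ge0.
\end{equation}
At $t=T$, this and \eqref{veq} give \eqref{edgeup}.\qed

\subsection{The lower bound in Proposition \ref{edge}}

The upper bound turns the nonlinear term into a known source. Let $D=e^{-\beta z}$ with $0<\beta\le1$. By Lemma \ref{transfer}, $\cP\wh D\le(-\beta^2+C\beta^3)D$, so we can fix $\beta\le\alpha\kappa/2$ such that $\cP\wh D\le-\frac12\beta^2D$. By \eqref{veq} and \eqref{vlinear}, there is then a constant $C_2$ such that
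\begin{equation}\label{source}
\cP v\ge-C(1+z)^{1+\alpha}e^{-\alpha\kappa z}\ge C_2\,\cP\wh D\qquad\text{for }T/2\le t\le T,\ z\ge0.
\end{equation}

In the box $\Omega=\{T/2<t\le T,\ 0<z<\sigma\sqrt T,\ |y'|<\sqrt T\}$ consider
\begin{equation*}
B=z+\frac{nz^2-|y'|^2-(T-t)}{\sqrt T}.
\end{equation*}
(For $n=1$ the variable $y'$ is absent.) By Lemma \ref{transfer},
\begin{equation*}
\cP\wh B=\frac{1-2n+2(n-1)}{\sqrt T}=-\frac1{\sqrt T}<0.
\end{equation*}
Our choice of $\sigma$ gives $z+nz^2/\sqrt T\le\sqrt T/2$ in $\overline\Omega$. Hence $B\le0$ on the faces $z=0$, $|y'|=\sqrt T$ and $t=T/2$, while $B\le\sqrt T$ on the face $z=\sigma\sqrt T$. By \eqref{vlow}, $v\ge c_1B$ on the whole parabolic boundary of $\Omega$.

The functions $\wh B-B$ and $\wh D$ are bounded in $\overline\Omega$, uniformly in $T$. We can therefore fix $C_3$ such that
\begin{equation*}
\underline v=c_1\wh B+C_2\wh D-C_3\qquad\text{satisfies}\qquad c_1B-2C_3\le\underline v\le c_1B\quad\text{in }\overline\Omega.
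\end{equation*}
Then $\underline v\le v$ on the parabolic boundary, and $\cP\underline v\le\cP v$ in $\Omega$ by \eqref{source}. The maximum principle gives $v\ge c_1B-2C_3$ in $\Omega$.

Finally, let $t=T$, $z>0$ and $|y|\le T^{1/4}$. For large $T$ such a point lies in $\Omega$, and $B\ge z-1$ there. Thus $v\ge c_1z-C$, which also holds trivially when $z=0$. By \eqref{veq}, this is \eqref{edgelow}. The proof of Proposition \ref{edge}, and with it that of Theorem \ref{main}, is complete.\qed

\end{document}
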